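\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\clop}{\operatorname{Clop}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ptop}{\operatorname{p}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
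\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\title[Talagrand compacta and the pointwise quotient problem]{Talagrand compacta under CH and the independence\\ of the pointwise quotient problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kania and K\k{a}kol used Jensen's diamond to construct a Talagrand compactum without the two-disjoint-copies property (2DCP) and, in a later paper, an infinite compact space \(K\) for which \(C_{\ptop}(K)\) has no infinite-dimensional separable quotient. We obtain both conclusions for a single space \(T\) from the Continuum Hypothesis alone. Moreover, every closed subspace of \(C(T)\) which separates points has a reflexive quotient. In the opposite direction, we prove that in the random real model, and whenever the continuum is real-valued measurable, every infinite compact space \(K\) contains \(\beta\omega\) or carries a weak-star null sequence of finitely supported measures of norm one. Thus \(C_{\ptop}(K)\) has a quotient isomorphic to \((\ell_\infty)_{\ptop}\) or \((c_0)_{\ptop}\). It follows that the separable quotient problem of K\k{a}kol and \'Sliwa, with no restriction on the weight, is independent of ZFC. The dichotomy also answers a question of Koszmider and Shelah on Boolean algebras with the Grothendieck property. Finally, CH also yields a Talagrand compactum with 2DCP.
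\end{abstract}

\maketitle

\section{Introduction}

Let \(K\) be an infinite compact Hausdorff space, and let \(C_{\ptop}(K)\) be the space of continuous real functions on \(K\) with the pointwise topology. K\k{a}kol and \'Sliwa \cite{KS} asked whether \(C_{\ptop}(K)\) must have an infinite-dimensional separable quotient. Quotients are always taken by closed linear subspaces. Every metrisable quotient of \(C_{\ptop}(K)\) is separable, and the metrisable version of the question was taken up in \cite{BKS2018}.

Banakh, K\k{a}kol, and \'Sliwa found three sufficient conditions. Write \((c_0)_{\ptop}\) and \((\ell_\infty)_{\ptop}\) for the classical sequence spaces with the topology of \(\mathbb R^\omega\). First, \(C_{\ptop}(K)\) has a quotient isomorphic to \((c_0)_{\ptop}\) exactly when \(K\) carries a \emph{JN-sequence}, that is, a weak-star null sequence of finitely supported signed measures of norm one \cite[Theorem~1]{BKS2019}. Secondly, it has a quotient isomorphic to \((\ell_\infty)_{\ptop}\) if \(K\) contains a copy of \(\beta\omega\) \cite[Theorem~1]{BKS2018}. Thirdly, it has an infinite-dimensional metrisable quotient if there are non-empty compact sets \(K_n\subseteq K\), \(n\in\omega\), such that each \(K_n\) contains two disjoint copies of \(K_{n+1}\) \cite[Theorem~2]{BKS2018}. The last condition is the \emph{two-disjoint-copies property}, or 2DCP, studied in \cite{KKS}.

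We call \(K\) a \emph{Talagrand compactum} if \(C(K)\) is Grothendieck (weak-star convergent sequences of measures converge weakly) and the dual unit ball \(M_1(K)\), with the weak-star topology, contains no copy of \(\beta\omega\). Talagrand \cite{Talagrand} constructed such a space under CH. Assuming \(\diamondsuit(S)\) for a stationary co-stationary \(S\subseteq\omega_1\), Kania and K\k{a}kol \cite{KK1} constructed one in which no two disjoint non-metrisable closed subspaces are homeomorphic, so that 2DCP fails. They asked whether CH suffices, and whether the diagonalisation can reach more general maps, or even all metrisable pointwise quotients \cite[Problems~8.2 and~8.3]{KK1}.

In the subsequent paper \cite{KK2}, again under \(\diamondsuit\), they gave a counterexample to the question of K\k{a}kol and \'Sliwa. The Grothendieck property is not established for that space. They also showed that infinite compacta of weight less than \(\operatorname{cov}(\mathcal N)\) carry JN-sequences, and deduced that the question \emph{restricted to weight \(\aleph_1\)} is independent of ZFC. The consistency of a positive answer for all compact spaces was left open, even under the assumption that the continuum \(\cc\) is real-valued measurable.

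Our first theorem replaces diamond by CH in both constructions and strengthens their conclusions.

\begin{maintheorem}\label{thm:A}
Assume CH. There is a separable, perfect, zero-dimensional Talagrand compactum \(T\) of weight \(\aleph_1\) with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item If \(F\subseteq T\) is closed and \(h:F\to T\) is continuous, then \(\{h(x):x\in F,\ h(x)\neq x\}\) is finite. In particular, no two disjoint infinite closed subspaces of \(T\) are homeomorphic, and \(T\) fails 2DCP.
\item If \(Y\) is a norm-closed linear subspace of \(C(T)\), and \(Y\cup D\) separates the points of \(T\) for some countable \(D\subseteq C(T)\), then \(C(T)/Y\) is reflexive.
\item \(C_{\ptop}(T)\) has no infinite-dimensional separable quotient, and hence no infinite-dimensional metrisable quotient.
\end{enumerate}
\end{maintheorem}

The second theorem supplies the missing positive consistency result. By the \emph{random model} we mean the extension of a model of CH by the measure algebra of \(2^{\omega_2}\).

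\begin{maintheorem}\label{thm:B}
The following holds in the random model, and also whenever \(\cc\) is real-valued measurable. Every infinite compact space \(K\) carries a JN-sequence or contains a copy of \(\beta\omega\). Consequently, \(C_{\ptop}(K)\) has a quotient isomorphic to \((c_0)_{\ptop}\) or to \((\ell_\infty)_{\ptop}\).
\end{maintheorem}

\begin{corollary}\label{cor:independence}
If ZFC is consistent, then each of the following statements is independent of ZFC.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item For every infinite compact \(K\), the space \(C_{\ptop}(K)\) has an infinite-dimensional separable quotient.
\item For every infinite compact \(K\), the space \(C_{\ptop}(K)\) has an infinite-dimensional metrisable quotient.
\item Every infinite compact \(K\) such that \(C(K)\) is Grothendieck has 2DCP.
\end{enumerate}
\end{corollary}

\begin{proof}
All three fail under CH, by Theorem~\ref{thm:A}. In the random model, Theorem~\ref{thm:B} gives (i) and (ii). By the Schur property of \(\ell_1(K)\), a JN-sequence is never weakly null. Hence in that model every \(K\) as in (iii) contains \(\beta\omega\), and so has 2DCP.
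\end{proof}

In particular, the set-theoretic assumption in Theorem~\ref{thm:A} cannot be dropped. We also obtain an affirmative answer to a question of Koszmider and Shelah \cite[Question~2.6]{KoSh}.

\begin{corollary}\label{cor:KoSh}
It is consistent that every infinite Boolean algebra with the Grothendieck property contains an independent family of cardinality \(\cc\).
\end{corollary}

\begin{proof}
In the random model the Stone space of such an algebra contains \(\beta\omega\), as we have just seen. The algebra therefore maps onto the power set of \(\omega\), and an independent family of cardinality \(\cc\) can be lifted.
\end{proof}

Kania and K\k{a}kol also asked whether a different realisation of Talagrand's construction can have 2DCP \cite[Problem~8.1]{KK1}. A symmetric version of our recursion gives the following.

\begin{maintheorem}\label{thm:C}
Assume CH. There is a Talagrand compactum with 2DCP.
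\end{maintheorem}

We stress that Talagrand compacta are defined here by the conclusions of Talagrand's theorem. Our spaces, like his, are limits of \(\omega_1\)-sequences of zero-dimensional metrisable compacta, but we do not retain his bookkeeping conditions (A)--(G). Theorems~\ref{thm:A} and~\ref{thm:C} answer the three problems of \cite{KK1} in this sense.

The obstacle to working under CH is that the final space has more than \(\aleph_1\) sequences of measures, so a single step must deal with all lifts of a given sequence. Talagrand's condition (E) does this for measures carried by disjoint clopen sets. A disjoint sequence of finite sets, however, need not have a subsequence which can be separated by disjoint clopen sets. We therefore require only that the clopen sets contain arbitrarily large finite disjoint subfamilies, and we record the measures only on prescribed finite algebras. Lemma~\ref{lem:step} shows that this is enough to split one sequence of measures while permanently preventing a second one from being split in the same way.

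Asymmetric splitting of this kind underlies \cite{KK1} and, earlier, the spaces with few operators of Koszmider \cite{Koszmider} and Fajardo \cite{Fajardo}. Doubling a set of positive measure, and passing from localised limits to a difference of two point masses, are ideas used in \cite{KK2}. Theorem~\ref{thm:B} combines random sampling with a dichotomy of Krupski and Plebanek \cite{KP} and a theorem of Plebanek \cite{Plebanek}. The point there is that sampling does not need the space to have small weight: one non-atomic measure determined by few functions is enough.

\section{Promises and the persistent splitting lemma}\label{sec:step}

All Boolean algebras in the construction are subalgebras of the complete algebra \(\BB\) of regular open subsets of \(2^\omega\). Note that \(|\BB|=\cc\). We write \(\langle F\rangle\) for the algebra generated by \(F\), and we say that \(b=b'\) \emph{on} \(V\) if \(b\wedge V=b'\wedge V\).

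A \emph{measure} on an algebra \(\cA\) is a bounded finitely additive real function, identified with a Radon measure on the Stone space of \(\cA\). It is \emph{carried by} \(V\in\cA\) if it vanishes on all elements disjoint from \(V\). Limits of measures are weak-star limits unless stated otherwise. For bounded sequences these are the pointwise limits on \(\cA\).

Let \((V_n)_{n\in\omega}\) be a sequence in \(\BB\). A set \(N\subseteq\omega\) is \emph{wide} for \((V_n)\) if it has arbitrarily large finite subsets \(I\) such that the elements \(V_n\), \(n\in I\), are pairwise disjoint. The sequence itself is \emph{wide} if \(\omega\) is wide for it. By the pigeonhole principle, the sets which are not wide form an ideal containing the finite sets.

\begin{lemma}\label{lem:cheap}
Let \(N\) be wide for \((V_n)\), and let \(\mu\) be a positive measure on an algebra containing all \(V_n\). For every \(r\geqslant1\) and \(\varepsilon>0\) there is \(I\subseteq N\) with \(|I|=r\) such that the \(V_n\), \(n\in I\), are pairwise disjoint and \(\mu(\bigvee_{n\in I}V_n)<\varepsilon\).
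\end{lemma}

\begin{proof}
Take an integer \(l>\|\mu\|/\varepsilon\), choose \(lr\) indices in \(N\) with pairwise disjoint \(V_n\), and divide them into \(l\) groups of size \(r\). One of the groups works.
\end{proof}

A \emph{promise} is a sequence \(P=(V_n,\cB_n)_{n\in\omega}\), where \((V_n)\) is wide and each \(\cB_n\) is a finite subalgebra of \(\BB\). For finite \(F\subseteq\BB\), put
\[
 G_P(F)=\{n:\text{for each }b\in F\text{ there is }b'\in\cB_n\text{ with }b=b'\text{ on }V_n\}.
\]
Then \(G_P(F)=G_P(\langle F\rangle)\) and \(G_P(F\cup F')=G_P(F)\cap G_P(F')\). An algebra \(\cA\) \emph{keeps} \(P\) if it contains all \(V_n\) and all \(\cB_n\), and \(G_P(F)\) is wide for \((V_n)\) whenever \(F\subseteq\cA\) is finite. Two facts are immediate.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=2.8em]
\item If every algebra in a chain keeps \(P\), so does the union of the chain.
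\item If \((V_n)\) is a wide sequence in \(\cA\), and \(\cB_0\subseteq\cB_1\subseteq\cdots\) are finite algebras with union \(\cA\), then \(\cA\) keeps \((V_n,\cB_n)_n\). Indeed, all the relevant sets \(G_P(F)\) are cofinite.
\end{enumerate}

Suppose that \(\cA\) contains all \(V_n\) and \(\cB_n\). A \emph{system for \(P\) on \(\cA\)} is a sequence \((W_n,\mu_n,\nu_n)_n\) such that \(W_n\in\cA\), \(W_n\leqslant V_n\), \(\mu_n\) is a probability on \(\cA\) carried by \(W_n\), \(\nu_n\) is a measure on \(\cA\) carried by \(V_n\setminus W_n\), and \(\sup_n\|\nu_n\|<\infty\). Its \emph{trace} is the sequence
\[
 (W_n,\ \mu_n{\restriction}\cB_n,\ \nu_n{\restriction}\cB_n)_{n\in\omega}.
\]
If \((W_n,\widehat\mu_n,\widehat\nu_n)_n\) is a system on a larger algebra with the same trace, then
\begin{equation}\label{eq:trace}
 \widehat\mu_n(b)=\mu_n(b)\quad\text{and}\quad\widehat\nu_n(b)=\nu_n(b)
 \qquad\bigl(b\in\cA,\ n\in G_P(\{b\})\bigr),
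\end{equation}
because all four measures are carried by \(V_n\).

\begin{lemma}\label{lem:step}
Let \(\cA\) be a countable algebra which keeps every member of a countable family \(\cP\) of promises. Let \(P=(V_n,\cB_n)_n\in\cP\), and let \((W_n,\mu_n,\nu_n)_n\) be a system for \(P\) on \(\cA\). There are a countable algebra \(\cA'\supseteq\cA\) and a promise \(P'\) such that \(\cA'\) keeps every member of \(\cP\cup\{P'\}\) and the following holds.

Whenever \(\widehat\cA\supseteq\cA'\) keeps \(P'\), and \((W_n,\widehat\mu_n,\widehat\nu_n)_n\) is a system for \(P\) on \(\widehat\cA\) with the same trace as the given one, there are free ultrafilters \(\cU,\cV\) on \(\omega\) such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item \(\lim_{\cU}\widehat\nu_n=\lim_{\cV}\widehat\nu_n\);
\item \(\lim_{\cU}\widehat\mu_n\) and \(\lim_{\cV}\widehat\mu_n\) are distinct, but agree on \(\cA\);
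\item if each \(W_n\) lies below an atom of \(\cB_n\), then both limits in \textup{(ii)} are \(\{0,1\}\)-valued.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets \(G_P(F)\), for finite \(F\subseteq\cA\), are wide and closed under finite intersections. Since the non-wide sets form an ideal, there is an ultrafilter \(\cW\) which contains all these \(G_P(F)\) and consists of sets wide for \((V_n)\). It is free. Put
\[
 \mu=\lim_{\cW}\mu_n,\qquad \nu=\lim_{\cW}\nu_n,
\]
and fix finite algebras \(\cD_1\subseteq\cD_2\subseteq\cdots\) with union \(\cA\).

\emph{Step 1: the new element.}
A \emph{condition} is a pair \((p,q)\) of disjoint elements of \(\cA\) with \(\mu(p\vee q)<1/2\). Starting from \((0,0)\), we build a coordinatewise increasing sequence of conditions by alternating two kinds of moves.

A \emph{preserving move} treats a triple \((Q,F,r)\), where \(Q=(U_n,\mathcal E_n)_n\in\cP\), \(F\subseteq\cA\) is finite, and \(r\geqslant1\). There are countably many triples, and we treat each of them once. Given the current condition \((p,q)\), use Lemma~\ref{lem:cheap} to choose \(I\subseteq G_Q(F\cup\{p\})\) of size \(r\) such that the \(U_n\), \(n\in I\), are pairwise disjoint and their join \(U\) satisfies \(\mu(p\vee q\vee U)<1/2\). Pass to the condition \((p,\,q\vee(U\setminus p))\).

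For the \(j\)-th \emph{splitting move}, \(j\geqslant1\), denote the current condition by \((p_j,q_j)\) and put \(\cF_j=\langle\cD_j\cup\{p_j,q_j\}\rangle\). Consider the indices \(n\) not used in earlier splitting moves for which
\begin{equation}\label{eq:close}
 n\in G_P(\cF_j),\qquad
 \max_{b\in\cF_j}|\mu_n(b)-\mu(b)|<\frac1j,\qquad
 \max_{b\in\cF_j}|\nu_n(b)-\nu(b)|<\frac1j .
\end{equation}
They form a member of \(\cW\), hence a wide set. Choose \(2j\) of them such that the corresponding \(V_n\) are pairwise disjoint and their join \(V\) satisfies \(\mu(p_j\vee q_j\vee V)<1/2\). Arrange them in \(j\) pairs \((n_k,m_k)\), continuing the numbering from the earlier moves, and write \(j(k)=j\) for these \(k\). Let \(W=\bigvee_{j(k)=j}W_{n_k}\), and pass to the condition \((p',q')\), where
\[
 p'=p_j\vee(W\setminus q_j),\qquad q'=q_j\vee(V\setminus p').
\]

After all the moves, let \(a=\bigvee_jp_j\), computed in \(\BB\), and put \(\cA'=\langle\cA\cup\{a\}\rangle\). Every condition \((p,q)\) in the sequence satisfies \(p\leqslant a\) and \(a\wedge q=0\). In particular, \(a=p'\) on \(V\) in the splitting move above. Hence, for \(j=j(k)\),
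\begin{equation}\label{eq:a}
 a=\neg q_j\ \text{ on }W_{n_k},\qquad
 a=p_j\ \text{ on }(V_{n_k}\setminus W_{n_k})\vee V_{m_k}.
\end{equation}

\emph{Step 2: the promises.}
The preserving move for \((Q,F,r)\) ensures that \(a=p\) on \(U\), and so \(I\subseteq G_Q(F\cup\{a\})\). As \(r\) is arbitrary, \(G_Q(F\cup\{a\})\) is wide. Every finite subset of \(\cA'\) lies in some \(\langle F\cup\{a\}\rangle\), so \(\cA'\) keeps \(Q\). Define
\[
 P'=\bigl(V_{n_k}\vee V_{m_k},\ \langle\cD_{j(k)}\cup\{a\}\rangle\bigr)_{k\in\omega}.
\]
The \(j\)-th splitting move contributes \(j\) pairwise disjoint elements \(V_{n_k}\vee V_{m_k}\). Thus \(P'\) is a promise, and \(\cA'\) keeps it by (P2).

\emph{Step 3: the ultrafilters.}
Let \(\widehat\cA\), \(\widehat\mu_n\), and \(\widehat\nu_n\) be as in the statement. Choose a free ultrafilter \(\mathcal Z\) containing \(G_{P'}(F)\) for every finite \(F\subseteq\widehat\cA\). Let \(\cU\) and \(\cV\) be its images under \(k\mapsto n_k\) and \(k\mapsto m_k\). These maps are injective and have disjoint ranges, so \(\cU\) and \(\cV\) are free and distinct.

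By \eqref{eq:trace} and \eqref{eq:close}, both \(\widehat\mu_{n_k}(b)\) and \(\widehat\mu_{m_k}(b)\) tend to \(\mu(b)\) for each \(b\in\cA\). Using also \eqref{eq:a}, we obtain for every \(k\), with \(j=j(k)\),
\begin{equation}\label{eq:gap}
\begin{aligned}
 \widehat\mu_{n_k}(a)-\widehat\mu_{m_k}(a)&=1-\mu_{n_k}(q_j)-\mu_{m_k}(p_j)>\frac12-\frac2j,\\
 |\widehat\nu_{n_k}(a)-\widehat\nu_{m_k}(a)|&=|\nu_{n_k}(p_j)-\nu_{m_k}(p_j)|<\frac2j.
\end{aligned}
\end{equation}
This proves (ii).

Now fix \(b\in\widehat\cA\) and \(k\in G_{P'}(\{b\})\), and let \(j=j(k)\). There are \(d,e\in\cD_j\) such that \(b=(d\wedge a)\vee(e\setminus a)\) on \(V_{n_k}\vee V_{m_k}\). Substituting \(p_j\) and \(\neg q_j\) for \(a\) in this expression gives elements \(b^0\) and \(b^1\) of \(\cF_j\), respectively. By \eqref{eq:a} and \eqref{eq:trace},
\[
\begin{aligned}
 \widehat\nu_{n_k}(b)&=\nu_{n_k}(b^0),&\qquad \widehat\nu_{m_k}(b)&=\nu_{m_k}(b^0),\\
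 \widehat\mu_{n_k}(b)&=\mu_{n_k}(b^1),& \widehat\mu_{m_k}(b)&=\mu_{m_k}(b^0).
\end{aligned}
\]
The two numbers in the first line differ by less than \(2/j\). Since \(G_{P'}(\{b\})\in\mathcal Z\) and \(j(k)\to\infty\), we get (i). Under the assumption of (iii), each \(\mu_n\) is \(\{0,1\}\)-valued on \(\cB_n\), and hence on \(\cF_j\) if \(n\in G_P(\cF_j)\). The two numbers in the second line then belong to \(\{0,1\}\), which gives (iii).
\end{proof}

\section{The construction under CH}\label{sec:construction}

Assume CH. A \emph{task} is either a wide sequence in \(\BB\), or a pair \((P,\tau)\), where \(P\) is a promise and \(\tau\) is the trace of a system for \(P\) on some algebra. A task is described by countably many elements of \(\BB\) and countably many reals. We may therefore list the tasks as \((t_\alpha)_{\alpha<\omega_1}\), with each occurring cofinally often.

We define increasing sequences of countable algebras \(\cA_\alpha\) and countable families of promises \(\cP_\alpha\) such that \(\cA_\alpha\) keeps every member of \(\cP_\alpha\). Start with \(\cA_0=\clop(2^\omega)\) and \(\cP_0=\varnothing\). At limit stages take unions, using (P1). The passage from \(\alpha\) to \(\alpha+1\) is as follows.
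\begin{itemize}[leftmargin=2em]
\item If \(t_\alpha\) is a wide sequence \((V_n)\) in \(\cA_\alpha\), leave the algebra unchanged and add a promise \((V_n,\cB_n)_n\) given by (P2).
\item If \(t_\alpha=(P,\tau)\), where \(P\in\cP_\alpha\) and \(\tau\) is the trace of a system for \(P\) on \(\cA_\alpha\), apply Lemma~\ref{lem:step} to one such system. Put \(\cA_{\alpha+1}=\cA'\) and \(\cP_{\alpha+1}=\cP_\alpha\cup\{P'\}\).
\item Otherwise change nothing.
\end{itemize}

The algebra \(\bigcup_{\alpha<\omega_1}\cA_\alpha\) keeps all the promises made. Let \(T\) be its Stone space, and identify the algebra with \(\clop(T)\). The weight of \(T\) is at most \(\aleph_1\). Since the countable atomless algebra \(\cA_0\) is dense in \(\BB\), the space \(T\) is separable and perfect. The next proposition records everything else that we need about it.

\begin{proposition}\label{prop:split}
For every wide sequence \((V_n)\) in \(\clop(T)\) there are finite algebras \(\cB_n\subseteq\clop(T)\) with the following property. For every system \((W_n,\mu_n,\nu_n)_n\) for \((V_n,\cB_n)_n\) on \(\clop(T)\), and every countable \(D\subseteq C(T)\), there are free ultrafilters \(\cU,\cV\) such that:
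\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=2.8em]
\item \(\lim_{\cU}\nu_n=\lim_{\cV}\nu_n\);
\item \(\lim_{\cU}\mu_n\) and \(\lim_{\cV}\mu_n\) are distinct, but agree on \(D\);
\item if each \(W_n\) is contained in an atom of \(\cB_n\), then both limits in \textup{(S2)} are Dirac measures.
\end{enumerate}
\end{proposition}

\begin{proof}
The sequence \((V_n)\) lies in some \(\cA_\alpha\) and is listed at a later stage. So a promise \(P=(V_n,\cB_n)_n\) was made. Let a system for \(P\) on \(\clop(T)\) be given, with trace \(\tau\). Choose \(\alpha\) with \(t_\alpha=(P,\tau)\) so large that \(P\in\cP_\alpha\), all \(W_n\) belong to \(\cA_\alpha\), and every member of \(D\) is a uniform limit of \(\cA_\alpha\)-simple functions. The restriction of the system to \(\cA_\alpha\) has trace \(\tau\), so Lemma~\ref{lem:step} was applied at stage \(\alpha\) to a system with this trace. Use its conclusion with \(\widehat\cA=\clop(T)\).
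\end{proof}

A \emph{disjoint pair} on a compact space consists of a sequence \((\mu_n)\) of probabilities and a bounded sequence \((\nu_n)\) of signed measures such that the supports of \(\mu_0,\nu_0,\mu_1,\nu_1,\dots\) are pairwise disjoint. We allow \(\nu_n=0\).

\begin{corollary}\label{cor:pair}
For every disjoint pair \((\mu_n,\nu_n)\) on \(T\) and every countable \(D\subseteq C(T)\), there are free ultrafilters \(\cU,\cV\) satisfying \textup{(S1)} and \textup{(S2)}.
\end{corollary}

\begin{proof}
Partition \(\omega\) into finite intervals of increasing lengths. For the indices \(n\) in any one interval, choose clopen sets \(W_n\supseteq\supp\mu_n\) and \(W_n'\supseteq\supp\nu_n\), all pairwise disjoint. The sequence \(V_n=W_n\cup W_n'\) is wide, and Proposition~\ref{prop:split} applies.
\end{proof}

\section{Rigidity and pointwise quotients}\label{sec:properties}

We first reduce arbitrary sequences of measures to disjoint pairs. This reduction is standard, and a version of it is used in \cite{Talagrand}.

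\begin{lemma}\label{lem:decomposition}
Let \(K\) be compact, and let \((\sigma_n)\) be a bounded sequence in \(M(K)=C(K)^*\) with no weakly convergent subsequence. After passing to a subsequence, we can write
\begin{equation}\label{eq:decomposition}
 \sigma_n=c\mu_n+\nu_n+\zeta_n,
\end{equation}
where \(c\neq0\), \((\mu_n,\nu_n)\) is a disjoint pair, and \((\zeta_n)\) converges weakly.
\end{lemma}

\begin{proof}
Regard \((\sigma_n)\) as a sequence in \(L_1(\sum_n2^{-n}|\sigma_n|)\). The subsequence splitting lemma \cite[Section~5.2]{AK} gives a subsequence and pairwise disjoint Borel sets \(A_n\) such that the restrictions \(\sigma_n|_{K\setminus A_n}\) are uniformly integrable. Passing to a further subsequence, we may assume that they converge weakly. Then \(|\sigma_n|(A_n)\) does not tend to zero.

By the Hahn decomposition and regularity, choose disjoint compact sets \(S_n,S_n'\subseteq A_n\), on each of which \(\sigma_n\) has constant sign, with \(|\sigma_n|(A_n\setminus(S_n\cup S_n'))\to0\). Label them so that \(|\sigma_n|(S_n)\geqslant|\sigma_n|(S'_n)\). Along a subsequence, \(0\neq\sigma_n(S_n)\to c\neq0\). Put \(\mu_n=\sigma_n|_{S_n}/\sigma_n(S_n)\) and \(\nu_n=\sigma_n|_{S_n'}\). The remainder \(\zeta_n\) differs from \(\sigma_n|_{K\setminus A_n}\) by a norm-null sequence.
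\end{proof}

\begin{lemma}\label{lem:criterion}
An infinite compact space \(K\) is a Talagrand compactum provided that, for every disjoint pair \((\mu_n,\nu_n)\) on \(K\):
\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=2.8em]
\item there is no \(c\neq0\) for which \((c\mu_n+\nu_n)\) is weak-star convergent;
\item \(\lim_{\cU}\nu_n=\lim_{\cV}\nu_n\) for some distinct free ultrafilters \(\cU,\cV\).
\end{enumerate}
\end{lemma}

\begin{proof}
If \(C(K)\) is not Grothendieck, there is a weak-star convergent sequence of measures with no weakly convergent subsequence. Its decomposition \eqref{eq:decomposition} contradicts (T1).

Suppose that \(\varphi:\beta\omega\to M_1(K)\) is an embedding, and put \(\sigma_n=\varphi(n)\). Every subsequence of \((\sigma_n)\) has distinct limits along distinct ultrafilters. In particular, no subsequence converges weakly, so we may assume \eqref{eq:decomposition}. Apply (T2) to the disjoint pair \((\mu_{2n},\,c\mu_{2n+1}+\nu_{2n+1})\). This gives \(\lim_{\cU}\sigma_{2n+1}=\lim_{\cV}\sigma_{2n+1}\) with \(\cU\neq\cV\), a contradiction.
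\end{proof}

\begin{proposition}\label{prop:dipole}
Let \(E\) be a non-reflexive weak-star closed linear subspace of \(M(T)\), and let \(D\subseteq C(T)\) be countable. There are distinct \(x,y\in T\) such that \(\delta_x-\delta_y\in E\) and \(f(x)=f(y)\) for all \(f\in D\).
\end{proposition}

\begin{proof}
By the Eberlein--\v Smulian theorem and Lemma~\ref{lem:decomposition}, \(E\) contains a sequence \((\sigma_n)\) of the form \eqref{eq:decomposition}. Put
\[
 \Sigma=\{z\in T:\limsup_n\mu_n(U)>0\text{ for every clopen }U\ni z\}.
\]

\emph{Step 1: \(\Sigma\) is infinite.}
Every cluster point of \((\mu_n)\) has its support in \(\Sigma\). If \(\Sigma\) were finite, some finite set of continuous functions would distinguish all these cluster points. This contradicts Corollary~\ref{cor:pair}.

\emph{Step 2: every clopen \(U\) meeting \(\Sigma\) carries a non-zero \(\rho\in E\) with \(\rho(T)=0\).}
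For this step only, pass to a subsequence along which \(0<\mu_n(U)\to t>0\). The measures
\[
 \mu_n'=\frac{\mu_n|_U}{\mu_n(U)},\qquad \nu_n'=\nu_n+c\mu_n|_{T\setminus U}
\]
form a disjoint pair, and \(\sigma_n=c\mu_n(U)\mu_n'+\nu_n'+\zeta_n\). For the ultrafilters given by Corollary~\ref{cor:pair}, the measure
\[
 \rho=\lim_{\cU}\sigma_n-\lim_{\cV}\sigma_n=ct\bigl(\lim_{\cU}\mu_n'-\lim_{\cV}\mu_n'\bigr)
\]
has the required properties.

\emph{Step 3: concentration at two points.}
Since \(\Sigma\) is infinite, there are pairwise disjoint clopen sets \(V_n\), \(n\in\omega\), each meeting \(\Sigma\). Let \(\cB_n\) be the algebras supplied for \((V_n)\) by Proposition~\ref{prop:split}. Choose an atom \(A_n\) of \(\cB_n\) such that \(A_n\cap V_n\) meets \(\Sigma\). By Step~2, this set carries a measure \(\rho_n\in E\) with \(\|\rho_n^+\|=\|\rho_n^-\|=1\). By regularity, there is a clopen set \(W_n\subseteq A_n\cap V_n\) with
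\[
 \rho_n^+(T\setminus W_n)+\rho_n^-(W_n)<2^{-n-1}.
\]
Put \(\mu_n''=\rho_n^+|_{W_n}/\rho_n^+(W_n)\) and \(\nu_n''=\rho_n|_{V_n\setminus W_n}\). Then \(\|\rho_n-\mu_n''-\nu_n''\|<2^{-n-1}\), and \((W_n,\mu_n'',\nu_n'')_n\) is a system satisfying the assumption of (S3). Proposition~\ref{prop:split} gives free ultrafilters \(\cU,\cV\) and distinct points \(x,y\), not separated by \(D\), such that
\[
 \delta_x-\delta_y=\lim_{\cU}\mu_n''-\lim_{\cV}\mu_n''=\lim_{\cU}\rho_n-\lim_{\cV}\rho_n\in E.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Corollary~\ref{cor:pair} implies (T1) and (T2), so \(T\) is a Talagrand compactum. In particular, it has no non-trivial convergent sequences. It is therefore not metrisable, and its weight is exactly \(\aleph_1\).

(a) Suppose that the set in question is infinite. Choosing one non-fixed preimage for each of its elements and thinning out, we find \(x_n\in F\) such that the points \(x_0,h(x_0),x_1,h(x_1),\dots\) are all distinct. Apply Corollary~\ref{cor:pair} to \(\mu_n=\delta_{h(x_n)}\) and \(\nu_n=\delta_{x_n}\). Then
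\[
 \lim_{\cU}x_n=\lim_{\cV}x_n\in F,\qquad \lim_{\cU}h(x_n)\neq\lim_{\cV}h(x_n),
\]
contrary to the continuity of \(h\). Thus two disjoint homeomorphic closed subspaces must be finite. If \((K_n)\) witnessed 2DCP, then \(|K_1|\geqslant2^m\) for every \(m\), and the two copies of \(K_1\) in \(K_0\) would contradict this.

(b) If \(C(T)/Y\) is not reflexive, neither is its dual \(E=Y^\perp\). Proposition~\ref{prop:dipole} then gives two points which are not separated by \(Y\cup D\).

(c) Let \(Y\) be a closed linear subspace of \(C_{\ptop}(T)\) with separable quotient. The quotient map is open, so \(Y+D\) is dense in \(C_{\ptop}(T)\) for some countable \(D\). Hence \(Y\cup D\) separates points. Since \(Y\) is also norm-closed, (b) shows that \(Y^\perp\) is reflexive. Its closed subspace \(Y^\perp\cap\ell_1(T)\) is reflexive and has the Schur property, so it is finite-dimensional. But \(Y\), being pointwise closed, is the intersection of the kernels of the finitely supported members of \(Y^\perp\). Thus \(Y\) has finite codimension.
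\end{proof}

\section{The dichotomy for arbitrary compact spaces}\label{sec:dichotomy}

This section does not use the preceding construction. Each cube \(2^\kappa\) carries its usual product probability. We shall derive Theorem~\ref{thm:B} from the following hypothesis.

\smallskip
\noindent\textbf{(R)} The cardinal \(\cc\) is regular and greater than \(\aleph_1\), and for every infinite cardinal \(\kappa<\cc\):
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3.2em]
\item the cube \(2^\kappa\) is not the union of \(\kappa\) null sets;
\item if \(B_\alpha\subseteq2^\kappa\), \(\alpha<\cc\), are measurable sets of positive measure, then there is \(S\subseteq\cc\) of cardinality \(\cc\) such that every finite intersection of the sets \(B_\alpha\), \(\alpha\in S\), has positive measure.
\end{enumerate}

\begin{lemma}\label{lem:R}
Hypothesis \textup{(R)} holds in the random model, and whenever \(\cc\) is real-valued measurable.
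\end{lemma}

\begin{proof}
These facts are known. In the random model \(\cc=\aleph_2\), and there is a non-null set \(X\subseteq2^\omega\) of cardinality \(\aleph_1\); see \cite{BJ}. Closing \(X\) under finite modifications, we may assume that it has full outer measure. Let \(\kappa\in\{\omega,\omega_1\}\).

Every null subset of \(2^\kappa\) lies in a null Baire set. By the countable chain condition, any \(\kappa\) such Baire sets are coded in the extension by the first \(\gamma\) random coordinates, for some \(\gamma<\omega_2\). The next \(\kappa\) coordinates give a point which is random over that extension and so avoids all these sets. This proves (R1).

For (R2), modify each \(B_\alpha\) by a null set so that it depends only on the coordinates below a countably infinite ordinal. The same ordinal works for \(\aleph_2\) indices, so we may assume that \(\kappa=\omega\). By the Lebesgue density theorem, each \(B_\alpha\) has a density point in \(X\). Hence \(\aleph_2\) of the sets share a density point, and their finite intersections have positive measure.

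If \(\cc\) is real-valued measurable, then it is weakly inaccessible, no cube \(2^\kappa\) is covered by fewer than \(\cc\) null sets, and \(\cc\) is a precaliber of every probability algebra \cite[544B and 544D]{Fremlin}. The last assertion says that any \(\cc\) non-zero elements include a centred subfamily of \(\cc\) elements, which gives (R2).
\end{proof}

We use Maharam's theorem in the form that every probability algebra of Maharam type at most \(\kappa\), where \(\kappa\) is infinite, has a measure-preserving embedding into the measure algebra of \(2^\kappa\) \cite[332N]{Fremlin}. Consequently, any family of at most \(\kappa\) bounded random variables has a \emph{copy on \(2^\kappa\)}. By this we mean a family with the same finite-dimensional distributions, each member of which is a bounded Borel function of countably many coordinates.

A Radon probability \(\mu\) on a compact space \(K\) is \emph{determined by} \(D\subseteq C(K)\) if no other Radon probability agrees with \(\mu\) on \(D\). Random constructions of JN-sequences on small spaces appear in \cite{SZ,KK2}, and the passage from uniformly distributed sequences to JN-sequences appears in \cite{KSZ}. The next lemma places no restriction on the weight of \(K\).

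\begin{lemma}\label{lem:sampling}
Let \(\kappa\) be an infinite cardinal such that \(2^\kappa\) is not the union of \(\kappa\) null sets. Suppose that a Radon probability \(\mu\) on \(K\) vanishes on points and is determined by a set \(D\) with \(|D|\leqslant\kappa\). Then \(K\) carries a JN-sequence.
\end{lemma}

\begin{proof}
On the product probability space \((K,\mu)^\omega\), consider the random variables \((z_i)_i\mapsto f(z_n)\), for \(f\in D\) and \(n\in\omega\). Let \((X_{f,n})\) be a copy of this family on \(2^\kappa\). Each of the following events has probability one, the second by the strong law of large numbers:
\begin{align*}
 &(X_{f,n})_{f\in D_0}\in\{(f(x))_{f\in D_0}:x\in K\} &&(n\in\omega,\ D_0\subseteq D\text{ finite}),\\
 &\frac1n\sum_{i<n}X_{f,i}\longrightarrow\mu(f) &&(f\in D).
\end{align*}
There are at most \(\kappa\) events, so some \(t\in2^\kappa\) belongs to all of them. By the first line and compactness, for each \(n\) there is \(x_n\in K\) with \(f(x_n)=X_{f,n}(t)\) for all \(f\in D\). By the second line, every cluster point of the probabilities \(\lambda_n=\frac1n\sum_{i<n}\delta_{x_i}\) agrees with \(\mu\) on \(D\), and hence equals \(\mu\). Thus \(\lambda_n\to\mu\).

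The set \(S_n=\supp\lambda_n\) is finite, so \(\limsup_m\lambda_m(S_n)\leqslant\mu(S_n)=0\). Choose \(m(n)>n\) with \(\lambda_{m(n)}(S_n)\leqslant1/2\). The differences \(\lambda_n-\lambda_{m(n)}\) are finitely supported, weak-star null, and of norm at least \(1/2\). Normalising them gives a JN-sequence.
\end{proof}

The following lemma is a case of the dichotomy of Krupski and Plebanek \cite{KP}; see also Haydon, Levy, and Odell \cite{HLO}. We include the short proof.

\begin{lemma}\label{lem:KP}
Let \(K\) be a non-scattered compact space. At least one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item Some Radon probability on \(K\) vanishes on points and is determined by fewer than \(\cc\) functions.
\item There are a Radon probability \(\mu\) on \(K\) and functions \(f_\xi\in C(K)\), \(\xi<\cc\), such that \(\mu(|f_\xi-f_\eta|)\geqslant1\) whenever \(\xi\neq\eta\).
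\end{enumerate}
\end{lemma}

\begin{proof}
Since \(K\) is not scattered, there is a continuous surjection \(g:K\to[0,1]\). Let \(N_0\) be the non-empty set of Radon probabilities whose image under \(g\) is Lebesgue measure. Its members vanish on points, and it is defined by prescribing the integrals of the powers \(g^k\).

Assume that (i) fails. We construct functions \(f_\xi\) and a decreasing sequence \((N_\xi)_{\xi\leqslant\cc}\) of non-empty sets, where \(N_\xi\) consists of all probabilities with certain prescribed integrals of the functions
\[
 g^k\quad(k\in\omega),\qquad f_\eta,\quad |f_\eta-f_{\eta'}|\quad(\eta,\eta'<\xi).
\]
Such sets are compact and convex. At limit stages we take intersections. For \(\xi<\cc\), the set \(N_\xi\) is not a singleton, because (i) fails. Choose \(\mu',\mu''\in N_\xi\) and \(f_\xi\in C(K)\) with \(\mu'(f_\xi)-\mu''(f_\xi)=2\). For \(\eta<\xi\) we have
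\[
 2=(\mu'-\mu'')(f_\xi-f_\eta)\leqslant(\mu'+\mu'')(|f_\xi-f_\eta|).
\]
Define \(N_{\xi+1}\) by prescribing the integrals given by \(\frac12(\mu'+\mu'')\). Any \(\mu\in N_\cc\) now witnesses (ii).
\end{proof}

The last ingredient is due, in substance, to Plebanek \cite{Plebanek}. He proved that a compact space carrying a measure of Maharam type \(\kappa\) maps onto \([0,1]^\kappa\), provided that \(\kappa\) is a precaliber of measure algebras and has cofinality at least \(\omega_2\). We prove the form that we need.

\begin{lemma}\label{lem:Plebanek}
Assume \textup{(R)}. If \(K\) satisfies Lemma~\textup{\ref{lem:KP}(ii)}, then \(K\) contains a copy of \(\beta\omega\).
\end{lemma}

\begin{proof}
Take a copy of \((f_\xi)_{\xi<\cc}\) on \(2^\cc\). Its members are at mutual \(L_1\)-distance at least one, whereas \(L_1(2^\alpha)\) has density less than \(\cc\) for \(\alpha<\cc\). So for each \(\alpha<\cc\) we can choose a member \(Z_\alpha\) of the copy which is not almost everywhere equal to a measurable function of the coordinates below \(\alpha\). Let \(g_\alpha\in C(K)\) be the corresponding function \(f_\xi\), and let \(I_\alpha\subseteq\cc\) be a countable set of coordinates determining \(Z_\alpha\).

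The ordinals \(\alpha<\cc\) of cofinality \(\omega_1\) form a stationary set, and for each of them \(I_\alpha\cap\alpha\) is bounded in \(\alpha\). Fodor's lemma gives an infinite \(\gamma<\cc\) and a set \(S\subseteq\cc\setminus\gamma\) of cardinality \(\cc\) such that \(I_\alpha\cap\alpha\subseteq\gamma\) for \(\alpha\in S\). By regularity of \(\cc\), we may thin out \(S\) so that \(I_\alpha\subseteq\alpha'\) whenever \(\alpha<\alpha'\) are in \(S\). The sets \(I_\alpha\setminus\gamma\), \(\alpha\in S\), are then pairwise disjoint. Thus, for each \(r\in2^\gamma\), the sections \(Z_\alpha(r,\cdot)\), \(\alpha\in S\), are independent random variables on \(2^{\cc\setminus\gamma}\).

By the choice of \(Z_\alpha\), the section \(Z_\alpha(r,\cdot)\) fails to be almost surely constant for a non-null set of \(r\). Hence there are rationals \(u<v\) such that
\[
 B_\alpha=\bigl\{r\in2^\gamma:\ \mathbb P(Z_\alpha(r,\cdot)\leqslant u)>0\ \text{ and }\ \mathbb P(Z_\alpha(r,\cdot)\geqslant v)>0\bigr\}
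\]
has positive measure. Shrinking \(S\) without changing its cardinality, we may assume that \(u\) and \(v\) do not depend on \(\alpha\). By (R2), we may also assume that all finite intersections of the sets \(B_\alpha\), \(\alpha\in S\), have positive measure.

Let \(S_0,S_1\subseteq S\) be finite and disjoint. By independence of the sections and Fubini's theorem, there is positive probability that \(Z_\alpha\leqslant u\) for all \(\alpha\in S_0\) and \(Z_\alpha\geqslant v\) for all \(\alpha\in S_1\). The functions \(g_\alpha\) have the same joint distributions under \(\mu\). Therefore the closed sets \(F_\alpha^0=\{g_\alpha\leqslant u\}\) and \(F_\alpha^1=\{g_\alpha\geqslant v\}\) satisfy
\[
 \bigcap_{\alpha\in S_0}F_\alpha^0\cap\bigcap_{\alpha\in S_1}F_\alpha^1\neq\varnothing .
\]
Put \(F=\bigcap_{\alpha\in S}(F_\alpha^0\cup F_\alpha^1)\), and define \(\pi:F\to2^S\) by \(\pi(x)(\alpha)=i\) if \(x\in F_\alpha^i\). This map is continuous, and it is onto by compactness.

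Since \(\beta\omega\) is zero-dimensional of weight \(\cc\), there is an embedding \(e:\beta\omega\to2^S\). Choose \(x_n\in F\) with \(\pi(x_n)=e(n)\), and extend \(n\mapsto x_n\) to a continuous map \(\psi:\beta\omega\to F\). Then \(\pi\psi=e\), so \(\psi\) is an embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:R}, we may assume (R). If \(K\) is scattered, it contains a sequence of distinct points \(x_n\) converging to a point \(x\) outside the sequence, and \(\frac12(\delta_{x_n}-\delta_x)\) is a JN-sequence. Otherwise apply Lemma~\ref{lem:KP}. In case (i), condition (R1) and Lemma~\ref{lem:sampling} give a JN-sequence. In case (ii), Lemma~\ref{lem:Plebanek} gives a copy of \(\beta\omega\). The statement about quotients follows from \cite[Theorem~1]{BKS2019} and \cite[Theorem~1]{BKS2018}, as quoted in the introduction.
\end{proof}

\section{The symmetric construction}\label{sec:symmetric}

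\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let \(\Gamma\) be the countable group of homeomorphisms of \(2^\omega\) generated by the flips of single coordinates. It acts on \(\BB\) by automorphisms and leaves \(\clop(2^\omega)\) invariant. We repeat the recursion of Section~\ref{sec:construction} with \(\Gamma\)-invariant algebras. Each application of Lemma~\ref{lem:step} is replaced by the following two operations, for which we use the notation of its proof.

First, choose pairs \((n_k,m_k)\) as in the splitting moves, with \(p_j=q_j=0\) throughout and without constructing a new element. By (P2), the algebra \(\cA\) keeps the promise
\[
 P''=(V_{n_k}\vee V_{m_k},\ \cD_{j(k)})_{k\in\omega}.
\]
Add \(P''\) to \(\cP\). Consider a system with the given trace on the final algebra. If \(b\) belongs to that algebra and \(k\in G_{P''}(\{b\})\), then \(b\) equals a member of \(\cD_{j(k)}\) on \(V_{n_k}\vee V_{m_k}\). By \eqref{eq:trace} and \eqref{eq:close},
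\[
 |\widehat\nu_{n_k}(b)-\widehat\nu_{m_k}(b)|<2/j(k).
\]
As in Step~3 of Lemma~\ref{lem:step}, it follows that \((\widehat\nu_n)\) has the same limit along two distinct free ultrafilters.

Secondly, carry out Step~1 of that lemma, with a new choice of pairs and with modified preserving moves. These now treat quadruples \((Q,F,r,\Gamma_0)\), where \(\Gamma_0\subseteq\Gamma\) is finite. Apply Lemma~\ref{lem:cheap} to the measure \(b\mapsto\sum_{\gamma\in\Gamma_0}\mu(\gamma^{-1}b)\). This gives a set \(I\subseteq G_Q(F\cup\Gamma_0p)\) of size \(r\) such that the \(U_n\), \(n\in I\), are pairwise disjoint and
\[
 \mu(p\vee q\vee U^*)<\frac12,\qquad\text{where}\quad
 U=\bigvee_{n\in I}U_n,\quad U^*=\bigvee_{\gamma\in\Gamma_0}\gamma^{-1}U .
\]
Pass to the condition \((p,\,q\vee(U^*\setminus p))\). The resulting element \(a\) satisfies \(\gamma a=\gamma p\) on \(U\) for every \(\gamma\in\Gamma_0\), so \(I\subseteq G_Q(F\cup\Gamma_0a)\). Hence the countable invariant algebra \(\cA'=\langle\cA\cup\Gamma a\rangle\) keeps all promises made so far, including \(P''\). The splitting moves are unchanged. So \eqref{eq:gap}, whose proof did not use \(P'\), holds for every system with the given trace on the final algebra. It shows that \(c\widehat\mu_n(a)+\widehat\nu_n(a)\) diverges whenever \(c\neq0\).

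Let \(K\) be the Stone space of the final algebra. By the proofs of Proposition~\ref{prop:split} and Corollary~\ref{cor:pair}, every disjoint pair on \(K\) gives a system whose trace was treated at some stage. The two operations yield (T2) and (T1), respectively, so \(K\) is a Talagrand compactum by Lemma~\ref{lem:criterion}.

Finally, \(\Gamma\) acts on \(K\) by homeomorphisms. Let \(K_n\subseteq K\) be the clopen set corresponding to the cylinder of sequences beginning with \(n\) zeros. Then \(K_n\) is the disjoint union of \(K_{n+1}\) and its image under the flip of coordinate \(n\). Thus \(K\) has 2DCP.
\end{proof}

\section{Comments and open questions}

Reflexivity cannot be replaced by finite-dimensionality in Theorem~\ref{thm:A}(b). By the Rosenthal--Lacey theorem, the Grothendieck space \(C(T)\) has a quotient isomorphic to \(\ell_2\); see \cite[Section~1]{KK1}. The kernel of the quotient map, together with countably many functions, spans a dense subspace and so separates points.

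It was already known that Talagrand compacta consistently do not exist: under Martin's axiom and the negation of CH, every non-reflexive Grothendieck space has a quotient \(\ell_\infty\) \cite{HLO}. That result places \(\beta\omega\) in the dual ball. Theorem~\ref{thm:B} places it in \(K\) itself, which is what produces a pointwise quotient.

Theorem~\ref{thm:B} does not settle Efimov's problem. In the random model there are infinite compact spaces containing neither a non-trivial convergent sequence nor \(\beta\omega\) \cite{DF}. Our result says that all of them carry JN-sequences.

Our arguments do not decide the following two questions.

\begin{problem}
Does Martin's axiom imply that there is an infinite compact space \(K\) such that \(C_{\ptop}(K)\) has no infinite-dimensional separable quotient?
\end{problem}

\begin{problem}
Is there, in ZFC, an infinite Tychonoff space \(X\) such that \(C_{\ptop}(X)\) has no infinite-dimensional separable quotient?
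\end{problem}

Restriction to a compact subset is a quotient map for the pointwise topology. By Theorem~\ref{thm:B}, in the random model all compact subsets of such a space \(X\) would have to be finite.

\end{document}
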